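\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[Mean field games under invariance conditions]{A short proof of well-posedness for mean field games under invariance conditions}
\author{Claude}
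\date{Autonomous unpublished manuscript}

\begin{abstract}
Porretta and Ricciardi proved that second order mean field game systems are well posed in a bounded domain, with no boundary condition, when the domain is invariant for the controlled dynamics. We give a short proof of their theorem under the same assumptions. A Lyapunov function yields an explicit error bound, independent of the drift, between linear problems in the domain and Dirichlet problems in subdomains. The $L^1$ theory of the Fokker-Planck equation follows by duality, with no compactness argument for the densities. The system is then solved by one application of Schauder's theorem to a map made of two linear equations. The proof also applies to non-smooth domains.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e and Caines \cite{HMC}, model equilibria in a large population of rational agents. The value function $u$ of one agent and the density $m$ of the population solve
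\begin{equation}\label{mfg}
\begin{cases}
-\partial_t u-\tr(a(x)D^2u)+H(t,x,Du)=F(t,x,m) &\text{in }Q_T,\\
\partial_t m-\sum_{i,j}\partial^2_{ij}(a_{ij}(x)m)-\dive(mH_p(t,x,Du))=0 &\text{in }Q_T,\\
m(0)=m_0,\qquad u(T)=G(x,m(T)) &\text{in }\Omega,
\end{cases}
\end{equation}
where $Q_T=(0,T)\times\Omega$ and $\Omega\subset\R^N$ is bounded.

In some models no agent can reach $\partial\Omega$, whichever control is used, because the noise dies out at the boundary or the drift points strongly inwards. The domain is then called \emph{invariant}; see \cite{CDF} for the uncontrolled case. Porretta and Ricciardi \cite{PR} expressed this property by the inequality
\begin{equation}\label{inv}
\tr(aD^2d)-H_p(t,x,p)\cdot Dd\ \ge\ \frac{aDd\cdot Dd}{d}-Cd\qquad\text{for all }p\in\R^N,
\end{equation}
required near $\partial\Omega$, where $d$ is the distance to the boundary. They proved that \eqref{mfg} then has a solution, which is unique if $F$ and $G$ are monotone.

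Their proof starts from solutions of the nonlinear system with Neumann conditions in subdomains. The densities are shown to converge by local $W^{1,q}$ estimates, renormalization and time regularization, followed by an argument that excludes loss of mass. Uniqueness uses two further approximating systems. Neumann approximation is also the method of the later works on the master equation \cite{Z} and on games of controls \cite{GR}.

Here we prove the same theorem without approximating the system. The steps are the following.
\begin{itemize}
\item[(a)] Condition \eqref{inv} provides one Lyapunov function $V$ for all the drifts $H_p(t,x,p)$. A bounded solution of a linear backward equation then differs from its \emph{Dirichlet} approximation in a neighborhood of $\{V\le n\}$ by $O((1+V)/n)$.
\item[(b)] By duality, the Dirichlet approximations of the Fokker-Planck equation converge in $C([0,T];L^1(\Omega))$, at a rate independent of the drift. Existence, conservation of mass and stability follow at once.
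\item[(c)] We write $H(t,x,p)=H(t,x,0)+\beta(t,x,p)\cdot p$ and freeze the gradient in $\beta$ and $H_p$. Both equations become linear, and a single fixed point solves \eqref{mfg}.
\item[(d)] The Lasry-Lions uniqueness argument is applied directly to the solutions, by means of the comparison principle.
\end{itemize}

The individual tools are known. The barrier $-\log d$ and the dual notion of solution are taken from \cite{PR}. Lyapunov functions as a test for non-explosion go back to Khasminskii \cite{K}. They are used for Fokker-Planck equations on arbitrary domains by Manita and Shaposhnikov \cite{MS}, whose results are the closest to (b), and for mean field games with unbounded coefficients in \cite{SS}. Exhaustion by Dirichlet problems is the classical construction of minimal solutions. Lemmas \ref{energy} and \ref{compact} adapt the exponential test functions of Boccardo, Murat and Puel \cite{BMP}, and the convexity argument of Proposition \ref{uniqhjb} is the one used in \cite{DL}. We also need the classical interior gradient bound, which \cite{PR} quotes from \cite{LSU}. We prove it, in the form we use, by the doubling method of \cite{IL,PP}. Our contribution is the shorter route (a)--(d). The additional regularity results of \cite[Section 6]{PR}, which require stronger assumptions, are not discussed.

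Section 2 contains the assumptions, the statements and the textbook facts we rely on. Sections 3 and 4 treat the two equations separately, and Section 5 treats the system. Section 6 covers non-smooth domains, and the gradient bound is proved in the Appendix.

\section{Preliminaries: assumptions and tools}

Let $\Omega$ be a bounded open set of class $C^2$, so that $d$ is $C^2$ in $\Gamma_\delta=\{x\in\Omega: d(x)<\delta\}$ for small $\delta$. A property holds \emph{locally} if it holds in $(0,T)\times K$ for every compact $K\subset\Omega$, with constants that may depend on $K$. Thus the whole time interval is always included. We often omit the variables $(t,x)$ and write $H(p)$, $F(m)$, $G(\mu)$. We set $s_+=\max\{s,0\}$.

\subsection{Standing assumptions}
These are the assumptions of \cite{PR}. We fix $m_0\in L^1(\Omega)$ with $m_0\ge0$.
\begin{itemize}
\item[(A1)] $a\in W^{1,\infty}(\Omega)^{N\times N}$, and $a(x)\xi\cdot\xi>0$ for $x\in\Omega$, $\xi\ne0$.
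\item[(A2)] $H$ is measurable in $(t,x)$, and convex and $C^1$ in $p$. Moreover $H(\cdot,\cdot,0)\in L^\infty(Q_T)$, and $|H_p(t,x,p)|\le C_K(1+|p|)$ locally, for all $p$.
\item[(A3)] For some $\delta,C>0$, inequality \eqref{inv} holds for a.e. $(t,x)\in(0,T)\times\Gamma_\delta$.
\item[(A4)] $F$ is continuous from $C([0,T];L^1(\Omega))$ to $L^1(Q_T)$, and sends bounded sets to bounded sets of $L^\infty(Q_T)$. The map $G$ is continuous from $L^1(\Omega)$ to $L^1(\Omega)$, and sends bounded sets to bounded sets of $W^{1,\infty}(\Omega)$.
\end{itemize}
Only the symmetric part of $a$ enters the problem, so we take $a$ symmetric. The couplings are \emph{monotone} if, for all nonnegative arguments,
\[
\iint_{Q_T}(F(m_1)-F(m_2))(m_1-m_2)\ge0,\qquad \int_\Omega(G(\mu_1)-G(\mu_2))(\mu_1-\mu_2)\ge0 .
\]

\subsection{Statement of the main results}
The next three statements are Theorems 2.2--2.4 of \cite{PR}. The notions of solution are also those of \cite{PR}; they are recalled in Definitions \ref{defhjb}, \ref{deffp} and \ref{defmfg}.

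\begin{thm}\label{T1}
Assume {\rm(A1)--(A3)} and let $g\in L^\infty(\Omega)$. There is exactly one bounded weak solution of
\begin{equation}\label{hjb}
-\partial_tu-\tr(aD^2u)+H(t,x,Du)=0\ \text{ in }Q_T,\qquad u(T)=g .
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Assume {\rm(A1)}. Let $b$ be a locally bounded vector field such that {\rm(A3)} holds with $b(t,x)$ in place of $H_p$. There is exactly one weak solution of
\begin{equation}\label{fp}
\partial_tm-\sum_{i,j}\partial^2_{ij}(a_{ij}m)-\dive(mb)=0\ \text{ in }Q_T,\qquad m(0)=m_0 .
\end{equation}
\end{thm}

\begin{thm}\label{T3}
Assume {\rm(A1)--(A4)}. Then \eqref{mfg} has a weak solution. If $F$ and $G$ are monotone, the solution is unique.
\end{thm}

\subsection{The Lyapunov function}
The invariance condition is used only in the following lemma.

\begin{lem}\label{lyap}
There are $C_0\ge0$ and a nonnegative $V\in C^2(\Omega)$, with $V(x)\to+\infty$ as $x\to\partial\Omega$, such that
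\begin{equation}\label{V}
\tr(aD^2V)-H_p(t,x,p)\cdot DV\le C_0\qquad\text{for a.e. }(t,x)\in Q_T\text{ and all }p .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=-\log d$. After division by $d$, condition \eqref{inv} reads $\tr(aD^2\ell)-H_p\cdot D\ell\le C$ in $\Gamma_\delta$. Take a smooth $\chi$ with $0\le\chi'\le1$, such that $\chi(s)=0$ for $s\le-\log(\delta/2)$ and $\chi'(s)=1$ for large $s$. Put $V=\chi(\ell)$. The left side of \eqref{V} vanishes outside $\Gamma_{\delta/2}$. In $\Gamma_{\delta/2}$ it is at most $C+\chi''(\ell)\,aD\ell\cdot D\ell$, which is bounded.
\end{proof}

We call a vector field $b$ \emph{admissible} if $\tr(aD^2V)-b\cdot DV\le C_0$ a.e. in $Q_T$. With the notation
\[
\cP w=-\partial_tw-\tr(aD^2w),\qquad \cL_bw=\cP w+b\cdot Dw,\qquad W=V+C_0(T-t),
\]
this means $\cL_bW\ge0$. Setting $\beta(p)=\int_0^1H_p(sp)\,ds$, we have
\begin{equation}\label{beta}
H(p)=H(0)+\beta(p)\cdot p,\qquad |\beta(p)|\le C_K(1+|p|)\ \text{ locally}.
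\end{equation}
By \eqref{V}, \emph{the fields $H_p(q)$ and $\beta(q)$ are admissible for every measurable $q:Q_T\to\R^N$.} Finally, we fix increasing smooth open sets $\Omega_n$ with $\{V\le n\}\subset\Omega_n\Subset\Omega$.

\subsection{Classical tools}
In the sense of distributions, $\tr(aD^2w)$ stands for $\dive(aDw)-\tilde b\cdot Dw$, where $\tilde b_j=\sum_i\partial_ia_{ij}$. Let $\cW$ be the class of functions $w$ such that, locally, $w\in L^\infty$, $Dw\in L^2$ and $\cP w\in L^1$. Besides Schauder's fixed point theorem, we use the following facts.

\begin{itemize}
\item[(R1)] \emph{Chain rule} (obtained by mollifying in $x$). Every $w\in\cW$ belongs to $C([0,T];L^2_{loc}(\Omega))$. If $\zeta\in C_c^\infty(\Omega)$ and $\psi=\Psi'$ is continuous and piecewise $C^1$, then
\[
-\frac{d}{dt}\int\Psi(w)\zeta^2+\int aDw\cdot D(\psi(w)\zeta^2)=\int(\cP w-\tilde b\cdot Dw)\psi(w)\zeta^2 .
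\]
\item[(R2)] \emph{Linear Dirichlet problems} \cite[Ch.~III]{LSU}, \cite[Ch.~3]{LM}. Let $b$ be bounded in $(0,T)\times\Omega_n$. The backward problem for $\cL_b$ and the forward problem for its adjoint, with source in $L^2(0,T;H^{-1}(\Omega_n))$ and datum in $L^2(\Omega_n)$, have unique solutions in
\[
L^2(0,T;H_0^1(\Omega_n))\cap H^1(0,T;H^{-1}(\Omega_n))\subset C([0,T];L^2(\Omega_n)).
\]
The norm of the solution is at most a constant times the norms of the data, and the constant depends on $b$ only through a bound for $|b|$. The weak maximum principle holds: if $w\in L^2(H^1)\cap H^1(H^{-1})$, $\cL_bw\le0$, and $w\le0$ on $\partial\Omega_n$ and at $t=T$, then $w\le0$.
\item[(R3)] \emph{Aubin-Lions-Simon lemma} \cite[Corollary 4]{S}. A bounded sequence in $L^2(0,T;H^1(\Omega_n))$, with time derivatives bounded in $L^1(0,T;H^{-s}(\Omega_n))$ for some $s>0$, is relatively compact in $L^2((0,T)\times\Omega_n)$.
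\item[(R4)] \emph{De Giorgi-Nash theorem} \cite[Ch.~III, Theorem 10.1]{LSU}. If $w\in\cW$, if $b$ and $\cL_bw$ are locally bounded, and if $w(T)$ is locally Lipschitz, then $w$ is continuous in $[0,T]\times\Omega$.
\end{itemize}

\section{The Hamilton-Jacobi-Bellman equation}

\begin{defn}\label{defhjb}
A \emph{weak solution} of \eqref{hjb} is a function $u\in L^\infty(Q_T)$, with $Du$ locally in $L^2$, such that
\[
\iint_{Q_T}\Big(u\,\partial_t\varphi+aDu\cdot D\varphi+(\tilde b\cdot Du+H(Du))\varphi\Big)=\int_\Omega g\,\varphi(T)
\]
for all $\varphi\in C_c^\infty((0,T]\times\Omega)$.
\end{defn}

Equivalently, $u$ is a bounded element of $\cW$ with $\cP u+H(Du)=0$ and $u(T)=g$. By (R1), such a function is in $C([0,T];L^1(\Omega))$.

Our estimates rest on one local energy inequality. It uses only that $a$ is locally Lipschitz and positive definite, so it holds in any open set of any dimension.

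\begin{lem}\label{energy}
Let $w\in\cW$.
\begin{itemize}
\item[(i)] Let $\zeta\in C_c^\infty(\Omega)$. Suppose that $|w|\le M$ and $\cP w\le\Lambda(|Dw|+|Dw|^2)+\rho$ in $(0,T)\times\supp\zeta$, with $0\le\rho\in L^1$. Then, with $C=C(a,\supp\zeta,T,M,\Lambda)$,
\[
\sup_t\int w_+^2\zeta^2+\iint|Dw_+|^2\zeta^2\le C\int w_+(T)^2\zeta^2+C\iint\big(w_+^2|D\zeta|^2+\rho\,w_+\zeta^2\big).
\]
\item[(ii)] Suppose that $\cP w\le\Lambda_K(|Dw|+|Dw|^2)$ locally, that $w(T)\le0$, and that $w\le0$ for $x$ outside a compact set. Then $w\le0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a\ge\lambda I$ on $\supp\zeta$. Use (R1) with $\psi(s)=e^{ks_+}-1$, $k=(\Lambda+2)/\lambda$ and $\Psi(0)=0$. By Young's inequality, the terms of first order in $Dw$ are at most $|Dw_+|^2\zeta^2+C\psi(w)^2(\zeta^2+|D\zeta|^2)$. Since $\lambda\psi'-\Lambda\psi\ge2$ on $(0,\infty)$, we get
\[
-\frac d{dt}\int\Psi(w)\zeta^2+\int|Dw_+|^2\zeta^2\le\int\rho\,\psi(w)\zeta^2+C\int\psi(w)^2(\zeta^2+|D\zeta|^2).
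\]
On $[-M,M]$ the functions $\psi(s)$ and $\Psi(s)$ are comparable to $s_+$ and $s_+^2$, so Gronwall's lemma gives (i). For (ii), take $\zeta=1$ near the compact set; the right side in (i) is then zero.
\end{proof}

\begin{prop}[Comparison]\label{comp}
Let $w\in\cW$ be bounded, and let $b$ be admissible with $|b|\le C_K(1+|Dw|)$ locally. If $\cL_bw\le c$ and $w(T)\le c'$ for constants $c,c'$, then $w\le c'+c(T-t)$.
\end{prop}

\begin{proof}
The function $z=w-c'-c(T-t)-\eps W$ satisfies $\cL_bz\le0$. Hence, locally, $\cP z\le|b||Dz|\le\Lambda_K(|Dz|+|Dz|^2)$. Also $z\le0$ at $t=T$ and near $\partial\Omega$. Apply Lemma \ref{energy}(ii) and let $\eps\to0$.
\end{proof}

\subsection{Existence of solutions: the linear case and local estimates}
Let $b$ be admissible and locally bounded, $f\in L^\infty(Q_T)$ and $g\in L^\infty(\Omega)$. Consider
\begin{equation}\label{lin}
\cL_b\phi=f,\qquad\phi(T)=g .
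\end{equation}
Let $\phi_n$ be the solution in $\Omega_n$ with zero boundary values, extended by zero to $\Omega$.

\begin{prop}\label{linear}
Problem \eqref{lin} has a unique bounded weak solution $\phi$. Both $|\phi|$ and $|\phi_n|$ are at most $\|g\|_\infty+T\|f\|_\infty$, and
\begin{equation}\label{error}
|\phi-\phi_n|\le\|\phi\|_\infty\,\frac{V+C_0T}{n}\qquad\text{in }[0,T]\times\Omega .
\end{equation}
If $f=0$ and $g\ge0$, then $0\le\phi_n\le\phi$.
\end{prop}

\begin{proof}
The bound on $\phi_n$ follows from the maximum principle. By Lemma \ref{energy}(i) for $\pm\phi_n$, the gradients $D\phi_n$ are locally bounded in $L^2$. A weak limit point of $\phi_n$ therefore solves \eqref{lin}, and it is unique by Proposition \ref{comp}.

Outside $\Omega_n$ we have $\phi_n=0$ and $W\ge n$. Hence the functions $\pm(\phi-\phi_n)-\|\phi\|_\infty W/n$ are nonpositive there and at $t=T$. They are subsolutions of $\cL_b$ in $\Omega_n$, so (R2) gives \eqref{error}. If $f=0$ and $g\ge0$, then (R2) gives $\phi_n\ge0$, hence $\phi\ge0$, and then $\phi_n\le\phi$.
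\end{proof}

The existence part of Theorem \ref{T1} will be deduced in Section 5. There we need two local results, which do not involve the invariance condition.

\begin{lem}\label{compact}
Let $u_j\in\cW$ be uniformly bounded, with $|\cP u_j|\le\Lambda_K(1+|Du_j|^2)$ locally and $u_j(T)\to g$ in $L^2(\Omega)$. Then there is $u$ such that, along a subsequence, $u_j\to u$ and $Du_j\to Du$ a.e. and locally in $L^2$.
\end{lem}

\begin{proof}
By Lemma \ref{energy}(i) for $\pm u_j$, the gradients $Du_j$ are locally bounded in $L^2$. So $\cP u_j$ is locally bounded in $L^1$, and (R3) applies. Along a subsequence, $u_j\to u$ a.e., and locally in $L^2$ we have $Du_j\rightharpoonup Du$ and $|Du_j|\rightharpoonup R$ for some $R$. The difference $w=u_j-u_k$ satisfies
\[
|\cP w|\le\Lambda_K(2+|Du_j|^2+|Du_k|^2)\le\Lambda_K|Dw|^2+2\Lambda_K(1+|Du_j||Du_k|).
\]
Apply Lemma \ref{energy}(i) to $\pm w$ with $K=\supp\zeta$, use $w^2\le C|w|$, and let $j\to\infty$ for fixed $k$. Since $|u_j-u_k||Du_k|$ converges strongly in $L^2((0,T)\times K)$, we obtain
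\[
\iint|Du-Du_k|^2\zeta^2\le C\int_\Omega|g-u_k(T)|^2+C\int_0^T\!\!\int_K|u-u_k|\,(1+R|Du_k|).
\]
The right side vanishes as $k\to\infty$, because $|u-u_k|R\to0$ in $L^2$ by dominated convergence and $Du_k$ is bounded in $L^2$.
\end{proof}

\begin{lem}\label{grad}
Given $M$ and constants $\Lambda_K$, there is a locally bounded measurable function $\kappa:\Omega\to[1,\infty)$ with the following property. If $u\in\cW$ is continuous in $[0,T]\times\Omega$, $|u|\le M$, $|Du(T)|\le M$, and $|\cP u|\le\Lambda_K(1+|Du|^2)$ locally, then $|Du(t,x)|\le\kappa(x)$ a.e. in $Q_T$.
\end{lem}

This is the classical interior gradient bound; see the Appendix for a proof.

\subsection{Uniqueness of solutions}

\begin{prop}\label{uniqhjb}
Problem \eqref{hjb} has at most one weak solution.
\end{prop}

\begin{proof}
Let $u,v$ be solutions, $0<\theta<1$, and $z=(\theta u-v)/(1-\theta)$. Then $Dv=\theta Du+(1-\theta)(-Dz)$. By convexity and \eqref{beta},
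\[
\cP z=\frac{H(Dv)-\theta H(Du)}{1-\theta}\le H(-Dz)=H(0)-\beta(-Dz)\cdot Dz .
\]
As $z(T)=-g$, Proposition \ref{comp} with $b=\beta(-Dz)$ gives $z\le\|g\|_\infty+T\|H(0)\|_\infty$. Multiplying by $1-\theta$ and letting $\theta\to1$, we get $u\le v$. By symmetry $u=v$.
\end{proof}

\section{The Fokker-Planck equation}

In this section all drifts are admissible and locally bounded. The drift of Theorem \ref{T2} is of this kind, by Lemma \ref{lyap} applied to $H=b\cdot p$.

\begin{defn}\label{deffp}
A \emph{weak solution} of \eqref{fp} is a nonnegative $m\in C([0,T];L^1(\Omega))$ such that $\iint_{Q_T}m\,\cL_b\phi=\int_\Omega m_0\phi(0)$ for every bounded $\phi\in\cW$ with $\cL_b\phi\in L^\infty(Q_T)$ and $\phi(T)=0$.
\end{defn}

\subsection{Existence of solutions}
Let $m_n=m_n[b]$ be the solution given by (R2) of
\[
\partial_tm_n-\dive\big(aDm_n+(b+\tilde b)m_n\big)=0\ \text{ in }(0,T)\times\Omega_n,\qquad m_n(0)=\min\{m_0,n\},
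\]
with zero boundary values. We extend it by zero to $\Omega$. Set
\[
\eta_n=\int_\Omega(m_0-n)_++\int_\Omega m_0\min\Big\{1,\frac{V+C_0T}{n}\Big\}.
\]
These numbers tend to zero and \emph{do not depend on $b$}.

\begin{prop}\label{exfp}
There is $m=m[b]\in C([0,T];L^1(\Omega))$ such that, for all $t$ and $n$,
\begin{equation}\label{rate}
0\le m_n(t)\le m(t),\qquad\|m(t)-m_n(t)\|_{L^1}\le\eta_n,\qquad\int_\Omega m(t)=\int_\Omega m_0 .
\end{equation}
Moreover, for every bounded $\phi\in\cW$ with $\cL_b\phi\in L^\infty(Q_T)$,
\begin{equation}\label{dual}
\int_\Omega m_0\phi(0)=\int_\Omega m(T)\phi(T)+\iint_{Q_T}m\,\cL_b\phi .
\end{equation}
In particular, $m$ is a weak solution of \eqref{fp}.
\end{prop}

\begin{proof}
Fix $\tau\in(0,T]$, and let $\phi,\phi_n$ be given by Proposition \ref{linear} with $\tau$ in place of $T$. Testing the equations of $m_n$ and $\phi_n$ against each other gives
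\begin{equation}\label{dualn}
\int_\Omega m_n(0)\phi_n(0)=\int_\Omega m_n(\tau)g+\int_0^\tau\!\!\int_\Omega m_nf .
\end{equation}
Take first $f=0$ and $0\le g\le1$, so that $0\le\phi_n\le\phi\le1$. Then \eqref{dualn} shows that $m_n(\tau)\ge0$. It also shows that
\[
\int_\Omega m_0\phi(0)-\int_\Omega m_n(\tau)g=\int_\Omega(m_0-n)_+\phi_n(0)+\int_\Omega m_0\,(\phi-\phi_n)(0),
\]
and by \eqref{error} this number lies in $[0,\eta_n]$. Since $\phi$ does not depend on $n$ and $g$ is arbitrary, $\|m_n(\tau)-m_k(\tau)\|_{L^1}\le2(\eta_n+\eta_k)$. Thus $m_n$ converges in $C([0,T];L^1(\Omega))$ to some $m$, and
\[
\int_\Omega m(\tau)g=\int_\Omega m_0\phi(0),\qquad 0\le\int_\Omega(m-m_n)(\tau)\,g\le\eta_n .
\]
This gives \eqref{rate}, since $\phi=1$ when $g=1$.

To prove \eqref{dual}, take $\tau=T$, $f=\cL_b\phi$ and $g=\phi(T)$ in \eqref{dualn}. Then let $n\to\infty$, noting that $\phi_n(0)\to\phi(0)$ boundedly and a.e., by \eqref{error}.
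\end{proof}

\subsection{Uniqueness and stability of solutions}

\begin{proof}[Proof of Theorem \ref{T2}]
Only uniqueness remains. For $f\in L^\infty(Q_T)$, let $\phi$ solve \eqref{lin} with $g=0$. Every weak solution satisfies $\iint mf=\int m_0\phi(0)$, and this determines $m$.
\end{proof}

\begin{cor}\label{stab}
\begin{itemize}
\item[(i)] If $b_j\to b$ a.e. and the $b_j$ are locally bounded uniformly in $j$, then $m[b_j]\to m[b]$ in $C([0,T];L^1(\Omega))$.
\item[(ii)] If $b'=b$ a.e. in $\{m[b]>0\}$, then $m[b']=m[b]$.
\end{itemize}
\end{cor}

\begin{proof}
The difference $m_n[b']-m_n[b]$ solves the forward Dirichlet problem with drift $b'$, zero initial datum and source $\dive((b'-b)m_n[b])$. By (R2) and \eqref{rate},
\[
\sup_t\|m[b'](t)-m[b](t)\|_{L^1}\le2\eta_n+C_n\big\|(b'-b)\,m_n[b]\big\|_{L^2(Q_T)},
\]
where $C_n$ depends on $b'$ only through a bound on $(0,T)\times\Omega_n$. In case (i), with $b'=b_j$, the last term tends to zero for fixed $n$. In case (ii) it vanishes, since $0\le m_n[b]\le m[b]$. Now let $n\to\infty$.
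\end{proof}

\section{The mean field game system}

\begin{defn}\label{defmfg}
A pair $(u,m)$ is a \emph{weak solution} of \eqref{mfg} if $u$ is a weak solution of \eqref{hjb} with Hamiltonian $H-F(m)$ and datum $G(m(T))$, and $m$ is a weak solution of \eqref{fp} with $b=H_p(Du)$.
\end{defn}

\subsection{Existence of solutions}

\begin{thm}\label{exist}
Under {\rm(A1)--(A4)}, system \eqref{mfg} has a weak solution with $Du$ locally bounded.
\end{thm}

\begin{proof}
\emph{Step 1: the map.} By (A4), there is $M_0$ which bounds $\|F(m)-H(0)\|_\infty$ and $\|G(m(T))\|_{W^{1,\infty}}$ whenever $m\ge0$ has the same mass as $m_0$ at all times. Let $\kappa$ be given by Lemma \ref{grad} for
\[
M=(1+T)M_0,\qquad\Lambda_K=M_0+2C_K,
\]
with $C_K$ as in (A2). The set
\[
\cK=\{q:Q_T\to\R^N\text{ measurable}:\ |q(t,x)|\le\kappa(x)\text{ a.e.}\}
\]
is closed and convex in $L^1(Q_T,\kappa^{-1}dx\,dt)$. In $\cK$, convergence a.e. implies convergence in norm.

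For $q\in\cK$, the fields $H_p(q)$ and $\beta(q)$ are admissible and locally bounded, uniformly in $q$. Let $m=m[H_p(q)]$, and let $u$ be the bounded solution of the linear problem
\begin{equation}\label{frozen}
\cP u+\beta(q)\cdot Du=F(m)-H(0),\qquad u(T)=G(m(T)).
\end{equation}
By \eqref{rate} and Proposition \ref{linear}, $|u|\le M$. We define $\Phi:\cK\to\cK$ by
\[
\Phi(q)=\frac{\kappa\,Du}{\max\{\kappa,|Du|\}} .
\]

\emph{Step 2: compactness and continuity.} Let $q_j\in\cK$, with associated $m^j$ and $u^j$. The data $u^j(T)$ are bounded in $W^{1,\infty}(\Omega)$, hence relatively compact in $L^2(\Omega)$. Also $|\cP u^j|\le C(1+|Du^j|)$ locally. By Lemma \ref{compact}, along a subsequence, $u^j\to\bar u$ and $Du^j\to D\bar u$ a.e. and locally in $L^2$. So $\Phi(\cK)$ is relatively compact.

Suppose in addition that $q_j\to q$, and pass to a subsequence converging a.e. By Corollary \ref{stab}(i), $m^j\to m=m[H_p(q)]$ in $C([0,T];L^1(\Omega))$. By (A4) we can pass to the limit in the weak form of \eqref{frozen}, so $\bar u$ is the unique solution associated with $q$. Hence every subsequence of $\Phi(q_j)$ has a further subsequence converging to $\Phi(q)$, and $\Phi$ is continuous.

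\emph{Step 3: conclusion.} Schauder's theorem gives $q=\Phi(q)$. In particular $|q|\le|Du|$, so \eqref{beta} and \eqref{frozen} yield, locally,
\[
|\cP u|\le M_0+C_K(1+|Du|)|Du|\le\Lambda_K(1+|Du|^2).
\]
By (R4) applied to \eqref{frozen}, $u$ is continuous. Lemma \ref{grad} now gives $|Du|\le\kappa$, that is, $q=Du$. By \eqref{beta}, the pair $(u,m)$ solves \eqref{mfg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is Proposition \ref{uniqhjb}. For existence, take $g_j\in C_c^\infty(\Omega)$ with $|g_j|\le\|g\|_\infty$ and $g_j\to g$ in $L^2(\Omega)$. Theorem \ref{exist}, with $F\equiv0$ and $G\equiv g_j$, gives a solution $u_j$ of \eqref{hjb} with datum $g_j$. Proposition \ref{comp} with $b=\beta(Du_j)$ shows that $|u_j|\le\|g\|_\infty+T\|H(0)\|_\infty$. By Lemma \ref{compact}, along a subsequence, $u_j\to u$ and $Du_j\to Du$ locally in $L^2$. Then $H(Du_j)\to H(Du)$ locally in $L^1$, and $u$ solves \eqref{hjb}.
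\end{proof}

\subsection{Uniqueness of solutions}

\begin{proof}[Proof of Theorem \ref{T3}]
Existence is Theorem \ref{exist}. Let $F,G$ be monotone, and let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions. Write $F_i=F(m_i)$, $G_i=G(m_i(T))$ and $b_i=H_p(Du_i)$. By Theorem \ref{exist} for the constant couplings $F_i,G_i$, and by Proposition \ref{uniqhjb}, $Du_i$ is locally bounded. So $b_i$ is admissible and locally bounded, and $m_i=m[b_i]$.

The difference $w=u_2-u_1$ satisfies $\cL_{b_1}w=F_2-F_1-B_1$, where
\[
B_1=H(Du_2)-H(Du_1)-b_1\cdot(Du_2-Du_1)\ge0 .
\]
Let $\phi$ be the bounded solution of
\[
\cL_{b_1}\phi=F_2-F_1-\min\{B_1,1\},\qquad\phi(T)=G_2-G_1 .
\]
Proposition \ref{comp} gives $w\le\phi$. Hence, by \eqref{dual},
\[
\int_\Omega m_0(u_2-u_1)(0)+\iint_{Q_T}m_1\min\{B_1,1\}\le\int_\Omega m_1(T)(G_2-G_1)+\iint_{Q_T}m_1(F_2-F_1).
\]
Add the same inequality with the indices exchanged. By monotonicity,
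\[
\iint_{Q_T}\big(m_1\min\{B_1,1\}+m_2\min\{B_2,1\}\big)\le0,
\]
so $B_1=0$ a.e. in $\{m_1>0\}$. Where $B_1=0$, the point $Du_2$ minimizes the convex $C^1$ function $p\mapsto H(p)-b_1\cdot p$, and therefore $b_2=b_1$. Corollary \ref{stab}(ii) gives $m_1=m_2$, and then Proposition \ref{uniqhjb} gives $u_1=u_2$.
\end{proof}

\section{Non-smooth domains}

The regularity of $\partial\Omega$ and condition (A3) served only to construct $V$. \emph{Theorems \ref{T1}--\ref{T3} therefore hold in any bounded open set, if {\rm(A3)} is replaced by the conclusion of Lemma \ref{lyap}.} This covers both situations of \cite[Section 7]{PR}.

First, suppose that \eqref{inv} holds near $\partial\Omega$ with $d$ replaced by a positive function in $C^2(\Omega)$ that tends to zero at the boundary. Then the proof of Lemma \ref{lyap} is unchanged.

Second, let $\Omega$ be a finite intersection of $C^2$ domains with distance functions $d_i$, each satisfying \eqref{inv} in $\Omega\cap\{d_i<\delta\}$. Since the left side of \eqref{V} is linear in $V$, we can take $V=\sum_i\chi(-\log d_i)$.

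\section{Appendix}

\begin{proof}[Proof of Lemma \ref{grad}]
It suffices to bound $|Du|$ in $(0,T)\times U$ for each open $U\Subset\Omega$. Choose $r>0$ and a compact $K\subset\Omega$ containing $B_{2r}(x_0)$ for all $x_0\in U$. On these balls $a\ge2\lambda I$, and $a$ is $\gamma$-Lipschitz in the operator norm, for some $\lambda,\gamma>0$. Decrease $r$ so that $r\le\lambda$ and $\gamma^2r<8\lambda$. Put
\[
\omega(s)=k^{-1}\log(1+Ls),\qquad s_0=e^{2kM}/L .
\]
The constant $k$ is fixed below, independently of $L$. Then $L$ is taken so large that $s_0\le r$ and $\omega'\ge1+M$ on $[0,s_0]$. Note that $\omega''=-k(\omega')^2$ and $\omega(s_0)\ge2M$.

Fix $x_0\in U$, and let $\cO=\{(x,y):|x-x_0|<r,\ 0<|x-y|<s_0\}$. With $s=|x-y|$ and $e=(x-y)/s$, define in $\cO$ the locally Lipschitz matrices
\[
E=\lambda\,e\otimes e+sI,\qquad\bar a=\frac{a(x)+a(y)}2,\qquad
\cA=\begin{pmatrix}a(x)&\bar a-E\\ \bar a-E&a(y)\end{pmatrix}.
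\]
The matrix $\cA$ is positive definite. Indeed, its quadratic form at $(\xi,\xi')$, written in terms of $\sigma=\xi+\xi'$ and $\nu=\xi-\xi'$, is
\[
(\bar a-\tfrac12E)\sigma\cdot\sigma+\tfrac12(a(x)-a(y))\sigma\cdot\nu+\tfrac12E\nu\cdot\nu\ \ge\ \lambda|\sigma|^2-\frac{\gamma s}2|\sigma||\nu|+\frac s2|\nu|^2,
\]
and $\gamma^2s<8\lambda$.

Let $\Theta(x,y)=\omega(s)+2M|x-x_0|^2/r^2$. The Hessian of $\xi\mapsto\omega(|\xi|)$ at $x-y$ is $\omega''e\otimes e+\omega'(I-e\otimes e)/s$. Therefore
\[
\tr(\cA D^2\Theta)=2(\lambda+s)\omega''+2(N-1)\omega'+\frac{4M}{r^2}\tr a(x).
\]
For $\eps>0$, set $z=u(t,x)-u(t,y)-\Theta(x,y)-\eps$. The mixed derivatives in $x,y$ of $u(t,x)-u(t,y)$ vanish, and $|Du(t,x)|^2+|Du(t,y)|^2\le2|Dz|^2+2|D\Theta|^2$. Using $\omega'\ge1$, we find in $(0,T)\times\cO$
\begin{align*}
-\partial_tz-\tr(\cA D^2z)&=\cP u(t,x)-\cP u(t,y)+\tr(\cA D^2\Theta)\\
&\le2\Lambda_K|Dz|^2+(C_1-2\lambda k)(\omega')^2,
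\end{align*}
where $C_1>0$ depends only on $N,a,r,M,\Lambda_K$. We fix $k=C_1/(2\lambda)$.

At $t=T$ we have $z\le0$, because $\omega(s)\ge Ms$. On $[0,T]\times\partial\cO$ we have $z\le-\eps$, because there either $x=y$ or $\Theta\ge2M$. By continuity, $z\le0$ for $(x,y)$ outside a compact subset of $\cO$. Lemma \ref{energy}(ii), applied in $\cO$ with the matrix $\cA$, gives $z\le0$. Taking $x=x_0$ and $\eps\to0$, we obtain
\[
u(t,x_0)-u(t,y)\le\omega(|x_0-y|)\le\frac Lk\,|x_0-y|\qquad\text{for }|x_0-y|<s_0 .
\]
The same holds for $-u$. Hence $|Du|\le L/k$ in $(0,T)\times U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMP} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence results for some quasilinear parabolic equations}, Nonlinear Anal. 13 (1989), 373--392.

\bibitem{CDF} P. Cannarsa, G. Da Prato, H. Frankowska, \emph{Invariant measures associated to degenerate elliptic operators}, Indiana Univ. Math. J. 59 (2010), 53--78.

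\bibitem{DL} F. Da Lio, O. Ley, \emph{Uniqueness results for second-order Bellman-Isaacs equations under quadratic growth assumptions and applications}, SIAM J. Control Optim. 45 (2006), 74--106.

\bibitem{GR} P. J. Graber, K. Rosengartner, \emph{Mean field games of controls with boundary conditions \& invariance constraints}, arXiv:2508.21642.

\bibitem{HMC} M. Huang, R. P. Malham\'e, P. E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. 6 (2006), 221--251.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{K} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

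\bibitem{LL} J.-M. Lasry, P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007), 229--260.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.

\bibitem{MS} O. A. Manita, S. V. Shaposhnikov, \emph{On the well-posedness of the Cauchy problem for Fokker-Planck-Kolmogorov equations with potential terms on arbitrary domains}, arXiv:1307.3662.

\bibitem{PP} A. Porretta, E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. 100 (2013), 633--686.

\bibitem{PR} A. Porretta, M. Ricciardi, \emph{Mean field games under invariance conditions for the state space}, Comm. Partial Differential Equations 45 (2020), 146--190. Numbering follows arXiv:1903.06491.

\bibitem{SS} S. V. Shaposhnikov, D. V. Shatilovich, \emph{Analysis of mean field games via Fokker-Planck-Kolmogorov equations: existence of equilibria}, arXiv:2508.15029.

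\bibitem{S} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Z} A. Zitridis, \emph{The master equation in a bounded domain under invariance conditions for the state space}, arXiv:2211.06514.

\end{thebibliography}

\end{document}
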